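\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainresult}{Main Result}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{applemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recollection}[theorem]{Recollection}

\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\HoL}{\operatorname{HoLink}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\ev}{\operatorname{ev}}

\title{A short computation of the homotopy links\\ of stratified cell complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

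\begin{document}
\maketitle

\begin{abstract}
Waas proved that the generalized homotopy links of a stratified cell complex are modeled by subcomplexes of a subdivision, and deduced that they turn cell attachments into homotopy pushouts. We give a short, self-contained proof of both results, including the statements on functoriality and on the whole diagram of links. The subdivisions come from one reparametrization of the unit interval per cell. Attaching a cell is handled by a collar and one explicit homotopy. The diagrams are compared by a strict zigzag, so no homotopy coherence is needed.
\end{abstract}

A stratum of a stratified space need not have a regular neighborhood. Quinn's substitute for the boundary of such a neighborhood is the homotopy link, the space of paths that leave one stratum at once for another \cite{Qui}. Miller showed that strata and homotopy links detect stratified homotopy equivalences between sufficiently regular spaces \cite{Mil}. In the homotopy theory of Douteau and Henriques \cite{Dou,Hen}, paths are replaced by stratified simplices. This gives a generalized homotopy link $\HoL_\I X$ for every chain $\I=[p_0<\dots<p_n]$ of strata.

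Douteau and Waas computed these spaces for realizations of stratified simplicial sets \cite{DW}. Waas then treated stratified cell complexes, whose attaching maps are arbitrary stratum-preserving maps \cite{Wa1} (see also \cite{Wa3}). To an \emph{admissible} subdivision $\Psi$ of such a complex $X$ (Definition~\ref{def:adm}) he associates a subspace $U^\Psi_X(\I)$, the intersection of standard neighborhoods of the strata in $\I$. The purpose of this article is to give a simpler proof of his two main results.

\begin{mainresult}[Theorems \ref{thm:diagram}, \ref{thm:model} and Section \ref{sec:cells}]\label{main:A}
Let $X$ be a cell complex stratified over a poset $P$.
\begin{enumerate}
\item $X$ has an admissible subdivision. For every admissible $\Psi$ and every chain $\I=[p_0<\dots<p_n]$ in $P$, the space $U_X^\Psi(\I)$ is a subcomplex of the subdivided complex.
\item For all such $\Psi$ and $\I$, inclusion and evaluation at the last vertex are weak homotopy equivalences
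\[
\HoL_\I X\longleftarrow \HoL_\I U^\Psi_X(\I)\longrightarrow U^\Psi_X(\I)_{p_n}.
\]
Moreover, the diagram $\I\mapsto\HoL_\I X$ is naturally weakly equivalent to the diagram of inclusions $\I\mapsto U_X^\Psi(\I)_{\geq\max\I}$.
\item Subdivisions can be chosen so that a given stratum-preserving map respects the subspaces $U(\I)$, and so that a given pushout along the inclusion of a subcomplex restricts to such a pushout of the $U(\I)$.
\end{enumerate}
\end{mainresult}

\begin{mainresult}[Corollary \ref{cor:B}]\label{main:B}
Let $A\subset B$ be a subcomplex of a stratified cell complex, let $A\to X$ be a stratum-preserving map to a stratified cell complex, and let $Y=X\cup_AB$. For every $\I$, the square
\[
\begin{array}{ccc}
\HoL_\I A&\longrightarrow&\HoL_\I B\\
\downarrow&&\downarrow\\
\HoL_\I X&\longrightarrow&\HoL_\I Y
\end{array}
\]
is homotopy cocartesian.
\end{mainresult}

The second result underlies the semimodel structures of \cite{Wa2}.

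\subsection{Overview of the article}
We keep the definitions of \cite{Wa1} and its general plan: localize the link near the strata, and then build a retraction cell by cell. The weighted barycenters of Construction~\ref{con:N} and the linear simplices of Construction~\ref{con:linear} also come from there. No result of \cite{Wa1} or \cite{DW} is used. The simplification lies in four steps.
\begin{enumerate}
\item In Section~\ref{sec:simplex} we shrink the standard neighborhoods of all strata of a simplex at once, by applying one homeomorphism of $[0,1]$ to its partial sums. This replaces the variable-width neighborhoods of \cite{Wa1} and its composite of one homeomorphism per stratum. The action of interval homeomorphisms on simplices is classical; see \cite{Dri}.
\item In Section~\ref{sec:zigzag} we compare the two diagrams through a strict intermediate diagram. This replaces a homotopy coherent transformation and its rigidification.
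\item In Section~\ref{sec:straight} we define \emph{tamings}. They are a variant of Waas's almost stratum-preserving retractions, which generalize Quinn's tameness (see also \cite[Appendix]{Fri}). A taming straightens every stratified simplex by an Alexander trick with a closed formula. This formula takes the place of the homotopy that Waas assembles over a triangulated prism.
\item In Section~\ref{sec:induction} we pass a taming over a cell. We do not ask the new taming to restrict to the old one, and we allow its simplices to miss their last vertex, to which we join them by a short segment. An ordinary collar then suffices. It replaces the gluing lemma and the six-step extension lemma of \cite{Wa1}, together with the comparison of topologies that they require. The same collar gives the remaining deformation retraction and cofibration.
\end{enumerate}

\section{Basic notions: Links, complexes and neighborhoods}

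\subsection{Conventions and homotopy links}

Subsets carry the subspace topology and mapping spaces the compact-open topology. Passing to compactly generated or $\Delta$-generated topologies changes neither cell complexes nor singular simplices, so the results hold in those settings as well.

\begin{notation}
Fix a poset $P$, whose closed sets are the downward closed ones. A \emph{stratified space} is a space $X$ with a continuous map $\pi\colon X\to P$. We write $X_p$, $X_{\le p}$, $X_{\ge p}$ for the evident preimages. A map is \emph{stratum-preserving} if it commutes with $\pi$.

A \emph{flag} is a sequence $\J=[q_0\le\dots\le q_l]$ in $P$. It is \emph{regular} if it is strictly increasing. We write $\Delta^\J$ for the topological simplex with vertices labeled $q_0,\dots,q_l$. The stratum of a point is the largest label at which it has a nonzero coordinate. Thus a convex combination with positive weights lies in the largest of the strata of its terms. For $x\in\Delta^\J$, let $s_p(x)$ be the sum of the coordinates with label $p$, and define $s_{\le p}$, $s_{\not\le p}$, $s_{\geq p}$, $s_{>p}$ likewise.
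\end{notation}

\begin{definition}
For a regular flag $\I=[p_0<\dots<p_n]$, the \emph{homotopy link} $\HoL_\I X$ is the space of stratum-preserving maps $\Delta^\I\to X$. Restriction to faces makes it contravariant in $\I$. We denote the vertices of $\Delta^\I$ by $v_0,\dots,v_n$, and evaluation at $v_n$ by $\ev\colon\HoL_\I X\to X_{p_n}$.
\end{definition}

\begin{recollection}\label{rec}
Besides elementary point-set topology, we use three textbook facts.
\begin{enumerate}
\item An inclusion $H'\subset H$ is a weak equivalence if every map $(D^m,S^{m-1})\to(H,H')$, $m\ge0$, is homotopic through maps of pairs to a map into $H'$ \cite[\S4.1]{Hat}.
\item A compact polyhedron in Euclidean space is a retract of a neighborhood \cite[Appendix]{Hat}.
\item Suppose that $\lambda\colon T\to[0,1]$ is continuous, $S=\lambda^{-1}(1)$, and $\mathrm{id}_T$ is homotopic relative to $S$ to a map sending $\{\lambda>0\}$ into $S$. Then $S\subset T$ is a closed cofibration \cite[Ch.~6]{May}. A pushout along a closed cofibration is homotopy equivalent to the double mapping cylinder, so it is homotopy cocartesian.
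\end{enumerate}
\end{recollection}

\subsection{Cell complexes}

\begin{definition}
A \emph{stratified cell complex} is a Hausdorff stratified space $X$ with stratum-preserving maps $\kappa_i\colon\Delta^{\J_i}\to X$ such that:
\begin{enumerate}
\item $X$ has the final topology with respect to the $\kappa_i$;
\item $\kappa_i$ maps the interior of $\Delta^{\J_i}$ homeomorphically onto a set $e_i$, and the $e_i$ partition $X$;
\item the transitive relation generated by declaring $j\prec i$ when $e_j$ meets $\kappa_i(\partial\Delta^{\J_i})$ is irreflexive, and each $i$ has finitely many predecessors.
\end{enumerate}
A \emph{subcomplex} is a union of cells $e_i$ that is closed under taking predecessors.
\end{definition}

The cell $e_i$ lies in the stratum $\max\J_i$, so $X_{\le p}$ is a subcomplex. As for CW complexes, subcomplexes are closed, compact sets lie in finite subcomplexes, and pushouts along inclusions of subcomplexes are cell complexes (Lemma~\ref{app:cells}).

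\subsection{Neighborhood systems and link models}

\begin{definition}
A \emph{neighborhood system} on a stratified space $X$ is a family of subsets $U(p)\supset X_{\le p}$, $p\in P$, such that $\sigma^{-1}U(p)$ is a neighborhood of $(\Delta^\J)_p$ for every stratum-preserving $\sigma\colon\Delta^\J\to X$. We put $U(\I)=\bigcap_{p\in\I}U(p)$. A \emph{map of systems} $(X,U)\to(Y,V)$ is a stratum-preserving map sending each $U(p)$ into $V(p)$. The system is a \emph{link model} if both maps
\[
\HoL_\I U(\I)\xrightarrow{\ \ev\ }U(\I)_{p_n}\hookrightarrow U(\I)_{\ge p_n}
\]
are weak equivalences for every regular flag $\I=[p_0<\dots<p_n]$.
\end{definition}

\begin{theorem}\label{thm:diagram}
For every neighborhood system $U$ on $X$, the inclusion $\HoL_\I U(\I)\subset\HoL_\I X$ is a weak equivalence. If $U$ is a link model, the diagrams $\I\mapsto\HoL_\I X$ and $\I\mapsto U(\I)_{\ge\max\I}$ are connected by a zigzag of weak equivalences that is natural in maps of systems.
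\end{theorem}

The proof is given in Section~\ref{sec:zigzag}.

\section{Neighborhood systems on simplices and cell complexes}

\subsection{Standard neighborhoods in a simplex}\label{sec:simplex}

\begin{construction}\label{con:N}
For a flag $\J$ and $p\in P$, put
\[
N_p=\{x\in\Delta^\J\mid s_{\not\le p}(x)\le s_p(x)\}.
\]
This convex polytope contains $(\Delta^\J)_{\le p}$ and is a neighborhood of $(\Delta^\J)_p$.

Let $\sd\Delta^\J$ be the barycentric subdivision, in which the vertex corresponding to a face $G$ has the label $\max G$. Let $S_p\subset\sd\Delta^\J$ be the full subcomplex on those $G$ that have the label $p$ or have only labels below $p$.

If the distinct labels of $G$ are $r_0<\dots<r_m$, define an interior point $b_G\in G$ by distributing the weights $2^{-1},2^{-2},\dots,2^{-m},2^{-m}$ evenly over the vertices labeled $r_0,\dots,r_m$, respectively. (For $m=0$ the only weight is $1$.) Affine extension of $G\mapsto b_G$ gives a stratum-preserving homeomorphism $\beta\colon\sd\Delta^\J\to\Delta^\J$.
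\end{construction}

\begin{lemma}\label{lem:bary}
We have $\beta(S_p)=N_p$.
\end{lemma}
\begin{proof}
The linear function $\ell=s_{\not\le p}-s_p$ is negative at $b_G$ if $\max G=p$. It is positive if $p$ is not a label of $G$ and $\max G\not\le p$. It vanishes in all other cases. So the vertices of $S_p$ are those with $\ell\le0$. Faces of the first and second kind are never nested, so $\ell\beta$ does not change sign on any simplex. Hence $\{\ell\beta\le0\}$ is the full subcomplex on these vertices.
\end{proof}

\begin{lemma}[Shrinking]\label{lem:shrink}
For each $p\in P$, let $W_p\subset\Delta^\J$ be a neighborhood of $(\Delta^\J)_p$ containing $(\Delta^\J)_{\le p}$. There is a homeomorphism $\psi$ of $\Delta^\J$ that preserves every open face and satisfies $\psi(N_p)\subset W_p$ for all $p$.
\end{lemma}
\begin{proof}
If $p$ is not a label of $\J$, then $N_p=(\Delta^\J)_{\le p}$ and the condition is automatic. For a label $p$ we have $N_p=\{s_{>p}\le s_{\ge p}/2\}$.

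The set $\{s_{\ge p}\ge2^{-j},\ s_{>p}=0\}$ is compact and lies in the $p$-stratum. So there is a strictly decreasing sequence $0<\delta_j\le2^{-j}$ with $\{s_{\ge p}\ge2^{-j},\ s_{>p}\le\delta_j\}\subset W_p$ for each of the finitely many labels $p$. Define $\varphi\colon[0,1]\to[0,1]$ by $\varphi(0)=0$, $\varphi(2^{-j})=\delta_{j+1}$ and linear interpolation. It is continuous and strictly increasing, $\varphi(t)\le t/2$, and
\begin{equation}\label{eq:phi}
\{s_{>p}\le\varphi(s_{\ge p})\}\subset W_p .
\end{equation}
Here points with $s_{\ge p}=0$ lie in $W_p$ because their stratum is below $p$.

Let $h$ map $[\frac12,1]$ affinely and increasingly onto $[\varphi(1),1]$. Extend it by
\[
h(t/2)=\varphi(h(t)),\qquad h(0)=0 .
\]
The iterates $\varphi^j(1)$ decrease to $0$, so $h$ is an increasing homeomorphism of $[0,1]$.

The partial sums $T_r=x_r+\dots+x_l$ identify $\Delta^\J$ with $\{1=T_0\ge\dots\ge T_l\ge T_{l+1}=0\}$. Let $\psi$ apply $h$ to every $T_r$. It preserves open faces, since $x_r=0$ means $T_r=T_{r+1}$. Both $s_{\ge p}$ and $s_{>p}$ are among the $T_r$. For $x\in N_p$ we therefore get
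\[
s_{>p}(\psi x)=h(s_{>p}(x))\le h(s_{\ge p}(x)/2)=\varphi(s_{\ge p}(\psi x)),
\]
and $\psi x\in W_p$ by \eqref{eq:phi}.
\end{proof}

\subsection{Standard neighborhoods in a cell complex}\label{sec:cells}

\begin{definition}\label{def:adm}
A \emph{subdivision} $\Psi$ of a stratified cell complex $X$ is a family of stratum-preserving homeomorphisms $\Psi_i\colon\sd\Delta^{\J_i}\to\Delta^{\J_i}$ with $\Psi_i(\sd G)\subset G$ for each face $G$. The simplices of $\sd\Delta^{\J_i}$ not contained in the boundary, mapped by $\kappa_i\Psi_i$, form a new cell structure $\sd_\Psi X$. Put $\chi_i=\kappa_i\Psi_i\beta^{-1}$ and
\[
U_X^\Psi(p)=\bigcup_i\kappa_i\Psi_i(S_p)=\bigcup_i\chi_i(N_p).
\]
We call $\Psi$ \emph{admissible} if for all $i$ and $p$
\begin{equation}\label{eq:adm}
\chi_i(N_p\cap\partial\Delta^{\J_i})\subset\bigcup_{j\prec i}\chi_j(N_p).
\end{equation}
In the language of \cite{Wa1}, $\Psi$ then defines a standard neighborhood system. We omit $\Psi$ from the notation when it is understood.
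\end{definition}

\begin{lemma}\label{lem:basic}
A subdivision is admissible if and only if, for all $i$ and $p$,
\begin{equation}\label{eq:open}
U_X(p)\cap e_i=\chi_i(N_p\setminus\partial\Delta^{\J_i}).
\end{equation}
In that case the following hold.
\begin{enumerate}
\item $U_A(p)=U_X(p)\cap A$ for every subcomplex $A$.
\item $U_X(\I)$ is a subcomplex of $\sd_\Psi X$. With $C_i=\bigcap_{p\in\I}N_p\subset\Delta^{\J_i}$, the $\chi_i$ define a quotient map $\coprod_iC_i\to U_X(\I)$.
\item $U_X$ is a neighborhood system. If $X$ is finite, $U_X(p)$ is a neighborhood of $X_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume \eqref{eq:adm}. Given $x\in U_X(p)$, choose a $\prec$-minimal $i$ with $x\in\chi_i(N_p)$. Then $x$ is not the image of a point of $N_p\cap\partial\Delta^{\J_i}$, which proves \eqref{eq:open}. Conversely, by \eqref{eq:open} a point on the left of \eqref{eq:adm} lies in $e_j\cap\chi_j(N_p)$ for some $j$, and then $j\prec i$.

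Statement 1 follows from \eqref{eq:open}. By \eqref{eq:open} and Lemma~\ref{lem:bary}, $U_X(\I)\cap e_i$ is a union of cells of $\sd_\Psi X$ whose characteristic maps factor through $\chi_i|_{C_i}$. As $\chi_i(C_i)\subset U_X(\I)$, statement 2 follows. For finite $X$, statement 3 is Lemma~\ref{app:nbhd}. The general case follows because every simplex maps into a finite subcomplex.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $X$ be a stratified cell complex, $f\colon X\to Y$ a stratum-preserving map, and $V$ a neighborhood system on $Y$. There is an admissible subdivision of $X$ for which $f$ is a map of systems. Any such subdivision of a subcomplex extends to one of $X$.
\end{proposition}

Taking $f=\mathrm{id}$ and $V(p)=X$ shows that admissible subdivisions exist.

\begin{proof}
We choose the missing $\Psi_i$ by induction along $\prec$. The predecessors of $i$ form a finite subcomplex $A$, which is already admissibly subdivided. Put
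\[
W_p=(f\kappa_i)^{-1}V(p)\ \setminus\ \{x\in\partial\Delta^{\J_i}\mid\kappa_i(x)\notin U_A(p)\}.
\]
Since $U_A(p)$ is a neighborhood of $A_p$ in $A$, the closure of the removed set misses the $p$-stratum. The removed set also misses all lower strata. So Lemma~\ref{lem:shrink} applies, and we take $\Psi_i=\psi\beta$. Then $\chi_i=\kappa_i\psi$, and $\psi(N_p)\subset W_p$ gives both \eqref{eq:adm} and $f\chi_i(N_p)\subset V(p)$.
\end{proof}

\begin{corollary}\label{cor:pushout}
Let $Y=X\cup_AB$ be as in Main Result~\ref{main:B}. There are admissible subdivisions of $A,B,X,Y$ for which the four maps are maps of systems and
\[
U_Y(\I)=U_X(\I)\cup_{U_A(\I)}U_B(\I)
\]
is a pushout along the inclusion of a subcomplex, for every $\I$.
\end{corollary}
\begin{proof}
Subdivide $X$ admissibly. By Proposition~\ref{prop:exist}, subdivide $A$ so that $A\to X$ is a map of systems, and extend this admissibly to $B$. The cells of $Y$ are those of $X$ and of $B\setminus A$, so $Y$ inherits a subdivision. As $U_A(p)$ maps into $U_X(p)$, the set $U_Y(p)$ is the disjoint union of $U_X(p)$ and $U_B(p)\setminus A$. Thus \eqref{eq:open} holds for $Y$, and the displayed formula holds for the underlying sets. The topologies agree because the quotient map of Lemma~\ref{lem:basic} for $Y$ factors through $U_X(\I)\sqcup U_B(\I)$.
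\end{proof}

\subsection{Proof of Theorem \ref{thm:diagram}}\label{sec:zigzag}

\begin{proof}
Consider a map $(D^m,S^{m-1})\to(\HoL_\I X,\HoL_\I U(\I))$, with adjoint $g\colon D^m\times\Delta^\I\to X$. Regard $D^m$ as a simplex. Then $D^m\times\Delta^\I$ is the affine, stratum-preserving image of a stratified simplex with one vertex for each vertex of the product. By Lemma~\ref{app:nbhd}, $g^{-1}U(p)$ is a neighborhood of $D^m\times(\Delta^\I)_p$. Since $D^m$ is compact, the sets
\[
W_p=\{u\in\Delta^\I\mid g(D^m\times\{u\})\subset U(p)\}
\]
satisfy the hypothesis of Lemma~\ref{lem:shrink}. Let $\psi$ be the resulting homeomorphism.

Let $\iota\colon\Delta^\I\to\Delta^\I$ be the affine map sending $v_k$ to $b_{[p_0<\dots<p_k]}$. It is stratum-preserving, and its image lies in $N_p$ for all $p\in\I$ by Lemma~\ref{lem:bary}. The homotopy
\[
g_t(a,u)=g\big(a,(1-t)u+t\,\psi\iota(u)\big)
\]
is stratum-preserving and keeps $S^{m-1}\times\Delta^\I$ in $U(\I)$. The image of $g_1$ lies in $U(\I)$. By Recollection~\ref{rec}, this proves the first assertion.

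For the second, let $M(\I)$ be the space of continuous maps $\sigma\colon\Delta^\I\to U(\I)$ with $\pi(\sigma(u))\ge\pi(u)$ for all $u$. Restriction to faces makes $M$ a diagram. The inclusions
\[
\HoL_\I X\longleftarrow\HoL_\I U(\I)\longrightarrow M(\I)\longleftarrow U(\I)_{\ge p_n},
\]
the last given by constant maps, commute strictly with restriction and with maps of systems. The homotopy $\sigma((1-t)u+tv_n)$ stays in $M(\I)$, so the last inclusion is a homotopy equivalence with inverse $\ev$. The composite of the middle inclusion with $\ev$ is a weak equivalence when $U$ is a link model. Hence so is the middle inclusion.
\end{proof}

\section{Tamings and link models}

It remains to show that $U_X^\Psi$ is a link model. Fix $\I=[p_0<\dots<p_n]$ and write $\Delta=\Delta^\I$. Let $F_k\subset\Delta$ be the face spanned by $v_k,\dots,v_n$. We write $[a_0:\dots:a_n]$ for the point of $\Delta$ proportional to a nonzero vector with nonnegative entries.

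\subsection{Straightening stratified simplices}\label{sec:straight}

\begin{definition}
For a stratified space $Z$, put
\[
D(Z)=(Z_{p_n}\times\Delta)\cup\bigcup_{k<n}(Z_{p_k}\times F_k)\subset Z\times\Delta .
\]
A \emph{taming} of $Z$ is a continuous map $R\colon D(Z)\to Z$ such that
\begin{enumerate}
\item $R(z,-)\colon\Delta\to Z$ is stratum-preserving for $z\in Z_{p_n}$;
\item $R(z,u)=z$ for $z\in Z_{p_k}$, $u\in F_k$ and $0\le k\le n$.
\end{enumerate}
\end{definition}

So a taming chooses a stratified simplex with last vertex $z$ for each $z\in Z_{p_n}$, and its face $F_k$ shrinks to a point as $z$ approaches $Z_{p_k}$.

\begin{construction}
For $u\in\Delta$ and $0<t\le1$, put
\[
t\cdot u=[t^nu_0:t^{n-1}u_1:\dots:u_n].
\]
If $u$ lies in the stratum $p_k$, put $0\cdot u=v_k$. Then $t\cdot u$ always lies in the same stratum as $u$, and for all $t\in[0,1]$
\begin{equation}\label{eq:flow}
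(t\cdot u)_i\le t\,u_i/u_j\qquad\text{whenever } i<j\text{ and }u_j>0 .
\end{equation}
Given a taming $R$ of $Z$ and $\sigma\in\HoL_\I Z$, define the \emph{straightening} of $\sigma$ at time $t\in[0,1]$ by
\[
\sigma^t(u)=R\big(\sigma((1-t)u+tv_n),\ t\cdot u\big).
\]
The argument of $R$ lies in $Z_{p_n}\times\Delta$ for $t>0$, and in some $Z_{p_k}\times F_k$ for $t=0$.
\end{construction}

\begin{lemma}\label{lem:straight}
Let $R$ be a taming of $Z$.
\begin{enumerate}
\item The map $(\sigma,t)\mapsto\sigma^t$ is a continuous homotopy on $\HoL_\I Z$, with $\sigma^0=\sigma$, $\sigma^1=R(\sigma(v_n),-)$ and $\sigma^t(v_n)=\sigma(v_n)$. In particular, $\ev\colon\HoL_\I Z\to Z_{p_n}$ is a homotopy equivalence.
\item Suppose that $\sigma_\alpha\in\HoL_\I Z$ converge to a continuous map $\Delta\to Z$ that sends $F_k$ to a single point $z\in Z_{p_k}$, and that $u_\alpha\to u\in F_k$. Then $\sigma_\alpha^{t_\alpha}(u_\alpha)\to z$ for any choice of $t_\alpha\in[0,1]$.
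\end{enumerate}
\end{lemma}
\begin{proof}
Both parts rest on the following observation.
\begin{quote}
$(*)$ If $(z_\alpha,b_\alpha)$ is a net in $D(Z)$ with $z_\alpha\to z\in Z_{p_k}$ and $(b_\alpha)_i\to0$ for all $i<k$, then $R(z_\alpha,b_\alpha)\to z$.
\end{quote}
Indeed, every subnet has a further subnet on which $b_\alpha$ tends to some $b\in F_k$, and $R(z,b)=z$.

1. The three identities and the preservation of strata follow from the definitions. The map $(\sigma,t,u)\mapsto\sigma^t(u)$ is clearly continuous where $t>0$. Let $(\sigma_\alpha,t_\alpha,u_\alpha)\to(\sigma,0,u)$, with $u$ in the stratum $p_k$. The first argument of $R$ tends to $\sigma(u)\in Z_{p_k}$. By \eqref{eq:flow} with $j=k$, we have $(t_\alpha\cdot u_\alpha)_i\to0$ for $i<k$. So $(*)$ gives continuity. A homotopy inverse of $\ev$ is $z\mapsto R(z,-)$.

2. The points $(1-t_\alpha)u_\alpha+t_\alpha v_n$ accumulate only on $F_k$, so the first argument of $R$ tends to $z$. Choose $j\ge k$ with $u_j>0$. For $i<k$ we have $u_i=0$, so \eqref{eq:flow} gives $(t_\alpha\cdot u_\alpha)_i\to0$. Apply $(*)$.
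\end{proof}

\subsection{The case of a single cell}

Fix a flag $\J$ and put
\[
C=\bigcap_{p\in\I}N_p\subset\Delta^\J,\qquad\partial C=C\cap\partial\Delta^\J,\qquad C^+=C_{\ge p_n},\qquad\partial C^+=\partial C\cap C^+ .
\]
The inequality defining $N_{p_n}$ shows that $C^+=\{x\in C\mid s_{p_n}(x)>0\}$. Both $C$ and $C^+$ are convex.

\begin{construction}\label{con:linear}
On $C$ we have $s_{\le p_k}\ge\frac12$. Let $\rho_k(x)$ be obtained from $x\in C$ by setting the coordinates with label $\not\le p_k$ to zero and dividing by $s_{\le p_k}(x)$. Put
\[
c_x(u)=\sum_{k=0}^nu_k\,\rho_k(x)\qquad(x\in C,\ u\in\Delta).
\]
\end{construction}

\begin{lemma}\label{lem:linear}
The map $(x,u)\mapsto c_x(u)$ is continuous, takes values in $C$, and sends $\partial C\times\Delta$ into $\partial C$. If $x\in C_{p_k}$, then $c_x(F_k)=\{x\}$. If $x\in C_{p_n}$, then $c_x$ is stratum-preserving.
\end{lemma}
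\begin{proof}
For $j\ge k$ we have $s_{\not\le p_j}(\rho_kx)=0$. For $j<k$, deleting the coordinates leaves $s_{p_j}$ unchanged and does not increase $s_{\not\le p_j}$. So $\rho_k(x)\in C$, and $c_x(u)\in C$ by convexity. A coordinate that vanishes at $x$ vanishes at $c_x(u)$, which gives the claim about $\partial C$. If $x\in C_{p_k}$, then $\rho_j(x)=x$ for $j\ge k$. If $x\in C_{p_n}$ and $k<n$, then $s_{p_k}(x)\ge s_{\not\le p_k}(x)\geq s_{p_n}(x)>0$, so $\rho_k(x)$ lies in the stratum $p_k$.
\end{proof}

We also need a collar of $\partial C^+$ that narrows toward the lower strata. Let $\|\cdot\|$ be the $\ell^1$-norm.

\begin{lemma}[Collar]\label{lem:collar}
There are continuous maps $\lambda\colon C^+\to[0,1]$ and $d\colon C^+\to C^+$ such that
\begin{enumerate}
\item $\lambda^{-1}(1)=\partial C^+$, and $d$ is the identity on $\partial C^+$;
\item $d(x)\in\partial C^+$ whenever $\lambda(x)>0$;
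\item $\|d(x)-x\|\le s_{p_n}(x)$.
\end{enumerate}
In particular, $\partial C^+\subset C^+$ is a closed cofibration.
\end{lemma}
\begin{proof}
Let $r\colon O\to\partial C$ be a retraction of an open neighborhood of the compact polyhedron $\partial C$. The set
\[
W=\{x\in O\cap C^+\mid\|r(x)-x\|<s_{p_n}(x)\}
\]
is an open neighborhood of $\partial C^+$ in the metric space $C^+$, and $r(W)\subset\partial C^+$. Choose continuous $\lambda,\theta\colon C^+\to[0,1]$ whose closed supports lie in $W$, such that $\lambda^{-1}(1)=\partial C^+$ and $\theta=1$ on the support of $\lambda$. Put $d(x)=x+\theta(x)(r(x)-x)$ on $W$ and $d(x)=x$ elsewhere. The last claim follows from Recollection~\ref{rec}, using the straight-line homotopy from the identity to $d$.
\end{proof}

\subsection{The case of a cell complex}\label{sec:induction}

The next two propositions are proved by adding one cell at a time, in the following setting. Let $X$ be a finite, admissibly subdivided complex and $e_i$ a $\prec$-maximal cell. Put
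\[
U=U_X(\I),\qquad U'=U_{X\setminus e_i}(\I),\qquad C=C_i,\qquad\chi=\chi_i|_C .
\]
By Lemma~\ref{lem:basic}, $U$ is obtained from $U'$ by attaching $C$ along $\chi|_{\partial C}$. The stratum-preserving surjection $U'\sqcup C\to U$ is a map of compact Hausdorff spaces, as is its product with $\Delta$ or $[0,1]$. These maps are closed, so they restrict to quotient maps over every subspace of the target. We may therefore check continuity on $U'$ and on $C$ separately.

\begin{proposition}\label{prop:tame}
If $X=X_{\le p_n}$ is a finite, admissibly subdivided complex, then $U_X(\I)$ has a taming.
\end{proposition}
\begin{proof}
The empty complex is trivial. By induction, let $R$ be a taming of $U'$. Note that $C^+=C_{p_n}$ here. For $x\in C^+$, define $\tau_x\in\HoL_\I U$ by
\[
\tau_x=\begin{cases}
\chi\circ c_{d(x)}&\text{if }\lambda(x)=0,\\
(\chi\circ c_{d(x)})^{\lambda(x)}&\text{if }d(x)\in\partial C.
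\end{cases}
\]
In the second case $\chi\circ c_{d(x)}$ lies in $\HoL_\I U'$, and we straighten it using $R$. The two cases form a closed cover of $C^+$ and agree on the overlap. By Lemma~\ref{lem:straight}, $\tau_x$ is continuous in $x$ and
\begin{equation}\label{eq:tau}
\tau_x(v_n)=\chi(d(x)),\qquad\tau_x=R(\chi(x),-)\quad\text{for }x\in\partial C^+ .
\end{equation}

We now join the last vertex of $\tau_x$ to $\chi(x)$ by a segment. To make room for it, define $w\colon\Delta\to\Delta$ by
\[
w(u)=[\varepsilon u_0:\dots:\varepsilon u_{n-1}:u_n],\qquad\varepsilon=\max(0,1-2u_n).
\]
This map is stratum-preserving, sends each $F_k$ into itself, and equals $v_n$ where $u_n\ge\frac12$. On $D(U')$ put $\widetilde R(z,u)=R(z,w(u))$. For $(x,u)\in D(C)$ put
\[
\widetilde R(\chi(x),u)=\begin{cases}
\tau_x(w(u))&\text{if }x\in C^+,\ u_n\le\frac12,\\
\chi\big((2-2u_n)\,d(x)+(2u_n-1)\,x\big)&\text{if }x\in C^+,\ u_n\ge\frac12,\\
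\chi(x)&\text{if }x\notin C^+.
\end{cases}
\]
By \eqref{eq:tau}, the first two cases agree at $u_n=\frac12$, and for $x\in\partial C$ the value is $R(\chi(x),w(u))$. So $\widetilde R$ is well defined on $D(U)$. It has the two properties required of a taming, because the segment from $d(x)$ to $x$ lies in $C_{p_n}$. It is continuous on $D(U')$ and on the open subset $C^+\times\Delta$ of $D(C)$.

It remains to consider a sequence $(x_m,u_m)\to(x,u)$ in $D(C)$ with $x\in C_{p_k}$, $k<n$ and $u\in F_k$. We must show that the values tend to $\chi(x)$. We may assume that all terms fall under the same case, and the case $x_m\notin C^+$ is clear. Otherwise $s_{p_n}(x_m)\to0$, so $d(x_m)\to x$ by Lemma~\ref{lem:collar}. This settles the segment case.

In the first case, $w(u_m)\to w(u)\in F_k$, and $\chi\circ c_{d(x_m)}$ converges to $\chi\circ c_x$, which sends $F_k$ to $\chi(x)$. This settles the terms with $\lambda(x_m)=0$. For the remaining terms $d(x_m)\in\partial C$, so the convergence takes place in $U'$, and part 2 of Lemma~\ref{lem:straight} applies.
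\end{proof}

\begin{proposition}\label{prop:retract}
If $X$ is a finite, admissibly subdivided complex, then $U_X(\I)_{p_n}$ is a strong deformation retract of $U_X(\I)_{\ge p_n}$.
\end{proposition}
\begin{proof}
If $X=X_{\le p_n}$, the two spaces coincide. Otherwise we can choose the maximal cell $e_i$ with $\max\J_i\not\le p_n$. Then $U_{p_n}=U'_{p_n}$, so by induction it suffices to deform $U_{\ge p_n}$ into $U'_{\ge p_n}$, keeping the latter fixed.

The map $\rho_n$ deletes the last coordinate, so it sends $C^+$ into $\partial C^+$. Put
\[
\varrho(x)=\lambda(x)\,d(x)+(1-\lambda(x))\,\rho_n(d(x))\qquad(x\in C^+).
\]
If $\lambda(x)>0$, then $d(x)$ has a zero coordinate, which is also zero in $\rho_n(d(x))$. Thus $\varrho(x)\in\partial C^+$ in all cases, and $\varrho$ is a retraction of $C^+$ onto $\partial C^+$. The straight-line homotopy from the identity to $\varrho$, extended by the constant homotopy on $U'_{\ge p_n}$, is the required deformation.
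\end{proof}

\begin{theorem}\label{thm:model}
For every admissible subdivision $\Psi$ of a stratified cell complex $X$, the system $U_X^\Psi$ is a link model.
\end{theorem}
\begin{proof}
Suppose first that $X$ is finite. Every element of $\HoL_\I U_X(\I)$ has image in $U_X(\I)_{\le p_n}=U_{X_{\le p_n}}(\I)$. So $\ev$ is a homotopy equivalence by Proposition~\ref{prop:tame} and Lemma~\ref{lem:straight}. The inclusion $U_X(\I)_{p_n}\subset U_X(\I)_{\ge p_n}$ is one by Proposition~\ref{prop:retract}.

In general, a compact family of points or simplices in $U_X(\I)$ lies in $U_X(\I)\cap A=U_A(\I)$ for some finite subcomplex $A$. The path components and homotopy groups of the three spaces are therefore the directed colimits of those for finite subcomplexes.
\end{proof}

This completes the proof of Main Result~\ref{main:A}. Part 1 is Lemma~\ref{lem:basic} with Proposition~\ref{prop:exist}. Part 2 is Theorem~\ref{thm:diagram} with Theorem~\ref{thm:model}. Part 3 is Proposition~\ref{prop:exist} with Corollary~\ref{cor:pushout}.

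\begin{corollary}\label{cor:B}
The square in Main Result~\ref{main:B} is homotopy cocartesian.
\end{corollary}
\begin{proof}
Choose subdivisions as in Corollary~\ref{cor:pushout}. By Theorems~\ref{thm:diagram} and~\ref{thm:model}, the square is weakly equivalent to the square of the spaces $U(\I)_{\ge p_n}$. The latter is a pushout, because it is the restriction of a pushout to an open subset.

For the same reason, $\coprod_iC_i^+\to U_B(\I)_{\ge p_n}$ is a quotient map, and it remains one after multiplying by $[0,1]$. By Lemma~\ref{lem:collar}, we can extend homotopies over the $C_i^+$ by induction along $\prec$. So $U_A(\I)_{\ge p_n}\subset U_B(\I)_{\ge p_n}$ is a closed cofibration, and Recollection~\ref{rec} applies.
\end{proof}

\appendix
\section{Two facts from point-set topology}

The following standard arguments are included for completeness.

\begin{applemma}\label{app:cells}
Subcomplexes of a stratified cell complex are closed and carry the final topology of their cells. Every compact subset lies in a finite subcomplex. A pushout $Y=X\cup_AB$ as in Main Result~\ref{main:B} is a stratified cell complex, with the cells of $X$ and of $B\setminus A$.
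\end{applemma}
\begin{proof}
Let $Z$ be a subset of a subcomplex, with closed preimage in each cell of that subcomplex. Any closed cell meets only finitely many $e_j$, so its intersection with $Z$ is covered by finitely many compact sets $\kappa_j(\kappa_j^{-1}Z)\subset Z$. Hence $Z$ is closed, which proves the first claim.

A set with at most one point in each $e_j$ meets each closed cell in a finite set, so it is closed and discrete. A compact set therefore meets only finitely many cells. This proves the second claim.

The pushout inherits the final topology and the partition into cells. Cells of $X$ acquire no new predecessors. A cell of $B\setminus A$ has the same predecessors in $B\setminus A$ as before, and finitely many in $X$ by the second claim. Finally, Tietze's theorem lets us build, cell by cell, a continuous real function on $Y$ with prescribed values at two given points. So $Y$ is Hausdorff.
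\end{proof}

\begin{applemma}\label{app:nbhd}
Let a Hausdorff stratified space $Z$ be covered by the images of finitely many stratum-preserving maps $g_i\colon\Delta^{\J_i}\to Z$, and let $V\subset Z$. If each $g_i^{-1}V$ is a neighborhood of $(\Delta^{\J_i})_p$, then $V$ is a neighborhood of $Z_p$.
\end{applemma}
\begin{proof}
The closure $K_i$ of the complement of $g_i^{-1}V$ is compact and misses the $p$-stratum. So $\bigcup_ig_i(K_i)$ is a closed set that contains $Z\setminus V$ and misses $Z_p$.
\end{proof}

\end{document}
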